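\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\title{An Infinite Tower of Conformal Defects\\ in the Tri-critical Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conformal defects found so far in the tri-critical Ising model form a finite list, with only two transmission coefficients other than $0$ and $1$. We construct infinitely many more. For every $n\ge1$ we obtain 36 defects with transmission coefficients $\frac12\big(1\pm(2-\sqrt3)^n\big)$ and $g$ values proportional to $(2+\sqrt3)^{n/2}$, and we show that they are all elementary and distinct. They come from the powers of a single topological line in an orbifold of the folded model, whose action we determine in both the Neveu-Schwarz and Ramond sectors. The defects with $n=1$ complete the list of elementary superconformal defects, of which there are 78, and the simplest defect of Makabe and Watts is a sum of two of them. On every defect of the tower the scaling dimensions are dense modulo 1, so none of these defects is rational.
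\end{abstract}

\section{Introduction}

A defect on the unit circle is described by the operator $D$ that it induces on the states of a conformal field theory. It is called conformal if
\be
[\,L_m-\bar L_{-m}\,,\,D\,]=0\;.
\ee
Folding the plane along the circle turns it into a conformal boundary condition for two copies of the theory. Its simplest invariants are $g=\bra0D\ket0$ and the transmission coefficient $T$ of \cite{QRW}, which is $1$ for topological defects and $0$ for factorising ones. Intermediate values of $T$ arise trivially from sums, so the real problem is to find the \emph{elementary} defects, those which are not sums of others.

This problem has been solved for the Ising model \cite{OA}. The next unitary minimal model is the tri-critical Ising model (TCIM), for which the folded theory has $c=7/5$ and no classification is available. There are 6 elementary topological defects $D_h$ and 36 elementary factorising defects $B_h\otimes B_{h'}$. A further fixed point was suggested by the defect flows of \cite{KRW}, although a recent lattice study finds that in the TCIM the flow in question ends on a topological defect \cite{Rong}.

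Exact candidates have come from supersymmetry. Gang and Yamaguchi \cite{GY} related the folded model to the $D_6$--$E_6$ superconformal minimal model, and proposed defects with $T=(\sqrt3-1)/2$ and $T=(3-\sqrt3)/2$. Makabe and Watts \cite{MW} pointed out difficulties with that proposal, and used topological interfaces to construct a different finite set of TCIM defects with the same two values of $T$. They left open the Ramond sector, and also the decomposition of their defects into elementary ones.

Later work has produced continuous families of defects in certain other minimal models, using non-local spin-one currents of the folded theory \cite{ACGR,DSZ}. The currents used there are products of two primary fields, and they are absent in the TCIM, where no two weights add up to $1$. Finite sets of rational interfaces between the Ising model and the TCIM were obtained in \cite{ACR,Zheng}. As far as we know, the exact results for defects in the TCIM itself are still those of \cite{GY,MW}.

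In this paper we show that they are the first step of an infinite tower. We work in a $\mathbb Z_2$ orbifold $\cM$ of the folded model, to which it is joined by a topological interface $I$. The topological and factorising defects give rise to 36 elementary boundary conditions $a$ of $\cM$. We construct a topological line $Y$ of $\cM$ with quantum dimension
\be
\delta=2\cos\frac{\pi}{12}=\frac{1+\sqrt3}{\sqrt2}=\sqrt{2+\sqrt3}\;,
\ee
and show that the defects $D_{n,a}=I\,Y^n a$, $n\ge1$, are elementary and pairwise distinct, with
\be
g(D_{n,a})=\delta^{\,n}\,g(Ia)\;,\qquad
T(D_{n,a})=\tfrac12\Big[1\pm(\sqrt3-2)^n\Big]\;.
\label{eq:main}
\ee
The upper sign holds for the 12 choices of $a$ for which $Ia$ is topological, and the lower sign for the 24 for which it is factorising. We also classify the superconformal defects, and show that no $D_{n,a}$ preserves a rational chiral algebra.

Several ingredients are borrowed. The superconformal description of $\cM$ is due to \cite{GY}. The use of interfaces to return to the TCIM, and the observation that the superconformal algebra has inequivalent embeddings, are due to \cite{MW}, who adapted ideas of \cite{Gaiotto}. Infinite sets of topological lines are familiar in free field theories, see for example \cite{FGRS,OWWZ}. Our proof of elementarity adapts an idea from the composition of subfactors \cite{BH,IMP,Liu}: alternating products of two sufficiently small objects stay irreducible until two such products coincide.

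In section \ref{sec:rules} we list the properties of topological lines that we use and, as motivation, recall the Ising case. Section \ref{sec:double} describes the model $\cM$ and section \ref{sec:lines} constructs $Y$. In section \ref{sec:bs} we show that the boundary conditions $Y^na$ are elementary. In section \ref{sec:tcim} we transfer them to the TCIM, study their spectra and compare with \cite{GY,MW}. Two calculations are given in appendices.

\section{Topological lines and boundary conditions}
\label{sec:rules}

\subsection{General rules}

All our theories are unitary, with a discrete spectrum and a unique vacuum. We say ``line'' for a topological defect of the folded model or its orbifold. We use the same symbol for a line and its operator, and for a boundary condition and its boundary state. The eigenvalue of a line $X$ on the vacuum is its quantum dimension $d(X)$, and $\cH_X$ is the space of fields on which $X$ can end.

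For conformal boundary conditions $a$ and $b$ the cylinder partition function is
\be
Z_{a,b}=\Tr_{\cH_{ab}}\,q^{L_0-c/24}
=\bra a\tilde q^{\frac12(L_0+\bar L_0-c/12)}\ket b\;,
\qquad q=e^{-2\pi t}\;,\quad\tilde q=e^{-2\pi/t}\;.
\ee
We write $(a,b)$ for the coefficient of $q^{-c/24}$, which counts the boundary fields of weight zero. Likewise $(X,X')$ counts the fields of weight $(0,0)$ joining two lines.

We rely on the following standard properties \cite{PZ,GW,FFRS,CLSWY}.
\begin{enumerate}
\item[(i)] Fusing a line with a line gives a line $XX'$, and fusing it with a conformal boundary condition gives a conformal boundary condition $Xa$. The same holds for topological interfaces. Line operators commute with CPT conjugation, and the reverse of $X$ is $X^\dagger$, so that $(a,Xb)=(X^\dagger a,b)$.
\item[(ii)] A boundary condition is a finite sum of elementary ones, and the elementary ones are orthonormal for $(\,\cdot\,,\cdot\,)$. The same holds for lines. In particular, elementary boundary states and line operators are linearly independent.
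\item[(iii)] A bulk field on which $X$ has eigenvalue $\pm d(X)$ can be moved through $X$ at the cost of this sign. A gluing condition obeyed by a line or a boundary condition is inherited by its summands, since the projectors onto these are topological fields.
\item[(iv)] A torus amplitude containing lines can be computed by cutting along any cycle.
\item[(v)] Suppose that the left-moving chiral algebra has a rational subalgebra with the same stress tensor. Each representation $\lambda$ of the subalgebra gives a line which acts as $S_{\lambda\mu}/S_{0\mu}$ on the states whose left-moving part lies in the representation $\mu$.
\end{enumerate}
Properties (i)--(iv) do not require the lines to preserve anything more than the Virasoro algebras. By (i), the states we construct are actual boundary conditions, so there is no separate Cardy condition to impose.

\subsection{The Ising model}

After a $\mathbb Z_2$ orbifold, the folded Ising model is described by two free fermions $\psi^1$ and $\psi^2$. Every reflection of the plane that they span is an automorphism of the left-moving algebra. The product of two reflections is a rotation, generically of infinite order, and repeated application of it moves a boundary condition along one of the families of \cite{OA}.

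In the TCIM the fermions are replaced by supercurrents $G^1$ and $G^2$, and the only automorphisms are signed permutations. We shall keep the reflection $G^2\to-G^2$, and replace the second reflection by a non-invertible line which has eigenvalues $1\pm\sqrt3$ on $G^1\pm G^2$. A non-invertible line need not map elementary boundary conditions to elementary ones, and this is the main point that has to be settled.

\section{The doubled model}
\label{sec:double}

Let $\eta=D_{3/2}$ be the spin-flip symmetry of the TCIM, and let $\cM$ be the orbifold of TCIM$\,\otimes\,$TCIM by $\eta\otimes\eta$. This is the product with aligned spin structures of \cite{GY}. From now on $c=7/5$. The orbifold interface $I$, which maps $\cM$ to the folded TCIM, is $\sqrt2$ times the projector onto the states that the two theories share. Hence
\be
I\,I^\dagger=1+\eta\otimes\eta\;,\qquad I^\dagger I=1+Q\;,
\label{eq:II}
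\ee
where $Q$ is the symmetry of $\cM$ which is $-1$ on the twisted sector.

\subsection{Chiral algebras}

The chiral algebra $\cA$ of $\cM$ is the even part of the algebra generated by two $c=7/10$ supercurrents $G^1$ and $G^2$. It has 16 irreducible representations $\cH_\mu$, the even and odd halves of a product of two Neveu-Schwarz (NS) or two Ramond (R) representations. In the Ramond case the two halves are conjugate to each other, and are distinguished by the sign of $iG^1_0G^2_0$ on the ground state. The bulk space is $\bigoplus_\mu\cH_\mu\otimes\bar\cH_{\mu^*}$.

The maps
\be
\alpha:\;G^2\to-G^2\;,\qquad\beta:\;G^1\leftrightarrow G^2
\ee
generate a group $\mathbb Z_2\times\mathbb Z_2$ of automorphisms of $\cA$. The symmetry $Q$ acts as $\alpha$ on both the left- and right-moving algebras.

Each of $G^\pm=G^1\pm G^2$ generates a super Virasoro algebra with $c=7/5$, the $m=10$ member of the unitary series. We call their even parts $\cU_\pm$. These are rational subalgebras of $\cA$, which are exchanged by $\alpha$ and fixed pointwise by $\beta$. Under either of them, $\cH_\mu$ contains one irreducible representation for each Kac label in the corresponding row of table \ref{tab:branch}. This is equation (3.3) of \cite{GY}; see also the character identities in \cite{MW}. We shall need the weights $h_{1,1}=0$, $h_{3,1}=7/10$ and $h_{1,11}=10$.

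\begin{table}[htb]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l}
\text{sector}&\text{weights }(h^1,h^2)&\text{Kac labels }(r,s)\text{ at }c=7/5\\ \hline
\text{NS}&(0,0)&(1,1),\,(1,5),\,(1,7),\,(1,11)\\
&(\frac1{10},\frac1{10})&(3,1),\,(3,5),\,(3,7),\,(3,11)\\
&(0,\frac1{10}),\ (\frac1{10},0)&(5,1),\,(5,5)\\ \hline
\text{R}&(\frac7{16},\frac7{16})&(1,4),\,(1,8)\\
&(\frac3{80},\frac3{80})&(3,4),\,(3,8)\\
&(\frac7{16},\frac3{80}),\ (\frac3{80},\frac7{16})&(5,4)
\end{array}
\]
\caption{Branching of the products of two $c=7/10$ superconformal representations.}
\label{tab:branch}
\end{table}

\subsection{Boundary states as operators}

We identify $\bar\cH_{\mu^*}$ with the dual of $\cH_\mu$. A conformal boundary state $a$ then becomes a block-diagonal operator on $\cV=\bigoplus_\mu\cH_\mu$ which commutes with $L_m=L^1_m+L^2_m$, and
\be
Z_{a,b}=\Tr_\cV\big(a^\dagger b\;\tilde q^{L_0-c/24}\big)\;.
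\label{eq:trace}
\ee
For example, the Cardy state $C_\nu$ of $\cA$ acts on $\cH_\mu$ as the number $S_{\nu\mu}/\sqrt{S_{0\mu}}$.

We call a line \emph{chiral} if it commutes with the right-moving copy of $\cA$. Such a line is also a block-diagonal operator on $\cV$, and it acts on boundary states by left multiplication. The lines in (v) are chiral, and so are products and summands of chiral lines. Applying a modular transformation to the right-moving characters in the torus amplitude of a chiral line gives
\be
\Tr_{\cH_X}\big(q^{L_0-c/24}\,\bar q^{\bar L_0-c/24}\big)=\sum_\nu Z_{C_\nu,XC_0}(q)\;\chi_\nu(\bar q)\;.
\label{eq:HX}
\ee
Counting the states of weight $(0,0)$, we find for chiral lines
\be
(X,X')=(XC_0,X'C_0)\;.
\label{eq:linepair}
\ee

The vacuum representation $\cH_0$ has a single Virasoro primary state of weight two,
\be
u=(L^1_{-2}-L^2_{-2})\ket0\;.
\ee
Any boundary state therefore satisfies $a\ket0=g(a)\ket0$ and $a\,u=\lambda(a)\,g(a)\,u$ for some number $\lambda(a)$. The states $L_{-2}\ket0$ and $u$ are orthogonal and both have squared norm $c/2$, so the transmission coefficient of \cite{QRW} is
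\be
T(Ia)=\frac2c\,\frac{\bra0L^1_2\,a\,L^2_{-2}\ket0+\bra0L^2_2\,a\,L^1_{-2}\ket0}{g(a)}=\frac{1-\lambda(a)}2\;.
\label{eq:T}
\ee

\subsection{Identifying known defects}
\label{sec:seeds}

By a \emph{seed} we mean an elementary boundary condition of $\cM$ which satisfies
\be
a\,J=\gamma(J)\,a\quad\text{for all modes $J$ of $\cA$}\;,
\ee
for some $\gamma=\gamma_a\in\{1,\alpha,\beta,\alpha\beta\}$. On $\cH_0$ a seed equals $g(a)\gamma_a$. The operator $aa^\dagger$ commutes with $\cA$, and so is a scalar on each $\cH_\mu$.

The number of elementary boundary conditions with a given gluing automorphism is the number of representations that it fixes \cite{BFS}. The map $\alpha$ fixes the 8 NS representations, $\beta$ fixes the 4 NS representations with $h^1=h^2$, and $\alpha\beta$ fixes all 8 representations with $h^1=h^2$. There are thus $16+8+4+8=36$ seeds. If $\gamma_a\in\{1,\alpha\}$, then $\lambda(a)=1$ and $Ia$ is factorising. If $\gamma_a\in\{\beta,\alpha\beta\}$, then $\lambda(a)=-1$ and $Ia$ is topological.

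To identify the seeds, let $D$ be one of the 42 elementary topological or factorising defects. From \eqref{eq:II},
\be
(I^\dagger D,I^\dagger D')=(D,D')+(D,\eta D'\eta)\;.
\ee
There are 32 defects with $D\ne\eta D\eta$. They give 16 elementary boundary conditions $a=I^\dagger D$, with $Ia=D+\eta D\eta$. The other ten are the six $D_h$ and the four products of $B_{7/16}$ and $B_{3/80}$. For these, $I^\dagger D=a+a'$ has two distinct summands, and $Ia+Ia'=2D$ forces $Ia=Ia'=D$.

This gives 36 boundary conditions. Every seed $a$ is among them, because it is a summand of $I^\dagger Ia$, so they are exactly the seeds. The $g$ values of the $D_h$ and $B_h$, listed in \cite{MW}, then give table \ref{tab:seeds}.

\begin{table}[htb]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc|cccccc}
Ia&\multicolumn{4}{c|}{\text{topological}}&\multicolumn{6}{c}{\text{factorising}}\\ \hline
g(Ia)&1&\varphi&\sqrt2&\sqrt2\varphi&g_0&\varphi g_0&\varphi^2g_0&\sqrt2g_0&\sqrt2\varphi g_0&\sqrt2\varphi^2g_0\\
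\text{number of seeds}&4&4&2&2&4&8&4&2&4&2
\end{array}
\]
\caption{The 36 seeds. Here $\varphi=\frac{1+\sqrt5}2$ and $g_0=\big(\frac{5-\sqrt5}{10}\big)^{1/2}$.}
\label{tab:seeds}
\end{table}

\section{Topological lines in the doubled model}
\label{sec:lines}

\subsection{The lines $N$ and $X_\pm$}

We first apply (v) to the subalgebra generated by the two $c=7/10$ stress tensors. Let $\Pi$ be the projector onto the NS sector. The representations $(0,\frac32)$ and $(0,\frac7{16})$ give the lines
\be
\psi=2\Pi-1\;,\qquad N=\sqrt2\,(-1)^{F_2}\,\Pi\;.
\ee
Here $(-1)^{F_2}$ is $+1$ if the left-moving Virasoro representation of the second copy is $0$ or $3/5$, and $-1$ if it is $3/2$ or $1/10$. It implements $\alpha$. It follows that $N$ maps each seed to a sum of seeds.

Next we apply (v) to $\cU_\pm$ and the representation with Kac label $(1,3)$. This gives lines $X_\pm$ with eigenvalues
\be
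\frac{\sin(\pi s/4)}{\sin(\pi s/12)}=
\begin{cases}
1+\sqrt3& s=1,\,11\;,\\
1-\sqrt3& s=5,\,7\;,\\
0& s=4,\,8\;.
\end{cases}
\label{eq:xs}
\ee
By table \ref{tab:branch}, no other values of $s$ occur. If $P$ is the projector onto the representations of $\cU_+$ with $s=1$ or $11$, then
\be
X_+=(1-\sqrt3)\,\Pi+2\sqrt3\,P\;.
\label{eq:XP}
\ee
All these lines are self-adjoint, and their eigenvalues show that
\be
N^2=1+\psi\;,\quad X_\pm^2=1+\psi+2X_\pm\;,\quad\psi X_\pm=X_\pm\;,\quad NX_\pm=X_\mp N\;.
\label{eq:rels}
\ee

We also need the fact that
\be
(a,X_\pm a)=0\quad\text{for every seed }a\;.
\label{eq:base}
\ee
Since $aa^\dagger$ is a scalar on each $\cH_\mu$, the amplitude $Z_{a,X_\pm a}$ is a combination of the traces $\Tr_{\cH_\mu}(X_\pm\tilde q^{L_0-c/24})$. The character with label $(r,s)$ contributes to $q^{-c/24}$ with a coefficient proportional to $\sin(\pi r/10)\sin(\pi s/12)$. By \eqref{eq:xs}, each trace therefore contributes a multiple of $\sum_s\sin(\pi s/4)$, summed over a row of table \ref{tab:branch}. Each of these sums is zero.

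\subsection{The line $Y$}

The lines $1$ and $\psi$ are elementary and distinct. From \eqref{eq:linepair}, \eqref{eq:rels} and \eqref{eq:base},
\be
(X_+,X_+)=\big(C_0,(1+\psi+2X_+)C_0\big)=1\;,\qquad
(X_+N,X_+N)=2\big(C_0,(1+\psi+2X_-)C_0\big)=2\;.
\ee
So $X_+$ is elementary, as is $X_-$, while $X_+N$ is the sum of two distinct elementary lines,
\be
X_+N=Y+Y'\;.
\ee
Multiplying by $N$ gives $YN+Y'N=2X_+$, and hence $YN=Y'N=X_+$. This determines $Y$ on the NS sector:
\be
Y\,\Pi=\tfrac12X_+N\;,\qquad Y^\dagger\,\Pi=\tfrac12X_-N\;.
\label{eq:YNS}
\ee
In particular $d(Y)=\delta$. Since $X_+N$ vanishes on the R sector, $Y'=\psi Y$. It will not matter which of the two we call $Y$, because $\psi$ only permutes the seeds.

From \eqref{eq:YNS} we get $(1+\psi)YY^\dagger=X_+^2=1+\psi+2X_+$. Therefore $YY^\dagger=m_1+m_2\psi+X_+$ with $m_1+m_2=1$, and $m_1=(Y,Y)=1$. The same argument applies to $Y^\dagger Y$, so
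\be
YY^\dagger=1+X_+\;,\qquad Y^\dagger Y=1+X_-\;.
\label{eq:YY}
\ee
Thus $Y$ is unitary on the R sector. The arguments below do not need its explicit form there, which we derive in appendix \ref{app:R}.

We now introduce the alternating products
\be
W^\pm_k=X_\pm X_\mp X_\pm\cdots\qquad(k\text{ factors})\;.
\ee
Moving the factors of $N$ in \eqref{eq:YNS} to the right gives
\be
W^+_k=Y^kN^k\;,\qquad W^-_k=(Y^\dagger)^kN^k\;.
\label{eq:WY}
\ee
For odd $k$ we have $Y^\dagger W^-_kY=\frac14NW^+_{k+2}N=\frac12W^-_{k+2}$, and similarly $YW^+_kY^\dagger=\frac12W^+_{k+2}$. Iterating \eqref{eq:YY} then gives
\be
(Y^\dagger)^nY^n=1+\sum_{k=0}^{n-1}2^{-k}\,W^-_{2k+1}\;,\qquad
Y^n(Y^\dagger)^n=1+\sum_{k=0}^{n-1}2^{-k}\,W^+_{2k+1}\;.
\label{eq:YnYn}
\ee

\subsection{The action of $Y$ on the vacuum representation}

On $\cH_0$ we have $Y=X_+\alpha/\sqrt2$, which is invertible, and $Y^\dagger=\alpha Y\alpha$. Below weight $h_{1,11}=10$, the operator $P$ is just the orthogonal projector onto $\cU_+$. The only state of weight two in $\cU_+$ is $L_{-2}\ket0$, so $Pu=0$ and
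\be
Yu=Y^\dagger u=-\delta^{-1}u\;.
\label{eq:Yu}
\ee

To tell $Y$ from $Y^\dagger$ we go to weight four. At this weight $\cU_\pm$ is spanned by $L_{-4}\ket0$, $L_{-2}^2\ket0$ and one Virasoro primary state $w_\pm$, with $\alpha w_\pm=w_\mp$. We show in appendix \ref{app:four} that
\be
\frac{\langle w_+|w_-\rangle}{\langle w_+|w_+\rangle}=-\frac{99}{133}\;.
\label{eq:angle}
\ee
Let $E$ be the plane spanned by $w_+$ and $w_-$. On $E$, the map $\beta$ is the identity, $\alpha$ is a reflection, and $P$ is the projector onto $w_+$. By \eqref{eq:XP},
\be
\det\nolimits_EY=1\;,\qquad\Tr_EY=\sqrt6\;\Tr_E(P\alpha)=-\frac{99\sqrt6}{133}=:2\cos\vartheta\;.
\ee
The number $4\cos^2\vartheta=58806/17689$ is rational but is not an integer. It is therefore not an algebraic integer, and so $\vartheta/\pi$ is irrational. Also $Y-Y^\dagger=\sqrt6\,[P,\alpha]$ is non-zero on $E$, since $w_+$ and $w_-$ are not parallel. The Cayley--Hamilton theorem now gives, for all $n\ge1$,
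\be
Y^n-(Y^\dagger)^n=\frac{\sin n\vartheta}{\sin\vartheta}\,(Y-Y^\dagger)\ne0\quad\text{on }E\;.
\label{eq:neq}
\ee

\section{Boundary states in the doubled model}
\label{sec:bs}

\subsection{The tower of boundary states}

For a seed $a$ and $n\ge0$, we define the conformal boundary conditions
\be
a_n=Y^na\;,\qquad a_{-n}=(Y^\dagger)^na\;.
\ee
From \eqref{eq:Yu} and $\delta^{-2}=2-\sqrt3$,
\be
g(a_n)=\delta^{|n|}g(a)\;,\qquad\lambda(a_n)=(\sqrt3-2)^{|n|}\,\lambda(a)\;.
\label{eq:gl}
\ee

Suppose that $a_n$ and $b_m$ agree on $\cH_0$. Then $|n|=|m|$ by \eqref{eq:gl}, and so $g(a)=g(b)$. If $n=-m>0$, we would have $Y^n\gamma_a=(Y^\dagger)^n\gamma_b$ on $E$. Each $\gamma$ acts on $E$ as $1$ or $\alpha$, and comparing determinants shows that $\gamma_a=\gamma_b$ there. This contradicts \eqref{eq:neq}. Hence
\be
a_n\ \text{and}\ b_m\ \text{differ on}\ \cH_0\ \text{whenever}\ n\ne m\;.
\label{eq:sep}
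\ee

Next, since $aa^\dagger$ is a scalar on each $\cH_\mu$, the trace \eqref{eq:trace} for $Z_{a,Wa}$ is unchanged by cyclic permutations of the factors of $W$. For odd $k$ we may therefore replace $W^\pm_{k+2}=X_\pm W^\mp_kX_\pm$ by $W^\mp_kX_\pm^2$, and \eqref{eq:rels} gives
\be
Z_{a,W^\pm_{k+2}a}=2\,Z_{a,W^\mp_ka}+2\,Z_{a,W^\mp_{k+1}a}\qquad(k\text{ odd})\;.
\label{eq:cyc}
\ee

We now prove by induction that
\be
(a,W^\pm_kb)=0\quad\text{for all seeds $a,b$ and all $k\ge1$}\;.
\label{eq:free}
\ee
Assume this for $1\le k\le2n-2$, an assumption which is empty when $n=1$.
\begin{enumerate}
\item We have $(a,W^\pm_{2n-1}a)=0$ for every seed. For $n=1$ this is \eqref{eq:base}, and for $n>1$ it follows from \eqref{eq:cyc} and the assumption.
\item By \eqref{eq:YnYn}, it follows that $(a_m,a_m)=1$ for all seeds and all $|m|\le n$. These boundary conditions are therefore elementary.
\item Let $k=2n-1$ or $k=2n$. Then $(a,Y^kb)=(a_{-n},b_{k-n})$. This pairs two elementary boundary conditions, which are different by \eqref{eq:sep}, so it vanishes. In the same way $(a,(Y^\dagger)^kb)=0$.
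\item Since $N^kb$ is a sum of seeds, \eqref{eq:WY} and step 3 give \eqref{eq:free} for $k=2n-1$ and $k=2n$.
\end{enumerate}
This completes the induction. Substituting \eqref{eq:free} into \eqref{eq:YnYn} gives $(a_n,b_n)=(a,b)$. Together with \eqref{eq:sep}, this shows that for all seeds and all integers $n$ and $m$,
\be
(a_n,b_m)=
\begin{cases}
1&\text{if }n=m\text{ and }a=b\;,\\
0&\text{otherwise}\;.
\end{cases}
\label{eq:ortho}
\ee
The boundary conditions $a_n$ are thus all elementary and distinct. Taking $a=C_0$ and using \eqref{eq:linepair}, we see also that every power of $Y$ is an elementary line.

\subsection{Superconformal boundary states}
\label{sec:susy}

Let $J^\pm$ denote corresponding modes of $\cU_\pm$. The bosonic content of a superconformal gluing condition is
\be
a\,J^{\epsilon'}=J^\epsilon\,a\;,
\label{eq:susy}
\ee
where the signs $\epsilon$ and $\epsilon'$ specify the left- and right-moving embeddings. Each $\cH_\mu$ decomposes without multiplicities, so for given signs the number of independent solutions of \eqref{eq:susy} can be read from table \ref{tab:branch}. It is
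\be
2\,(4+4+2+2)+2\,(2+2+1+1)=36\;.
\ee
By (ii), at most 36 elementary boundary conditions satisfy \eqref{eq:susy}.

We can exhibit this many. The 20 seeds with $\gamma\in\{1,\beta\}$ satisfy \eqref{eq:susy} with $\epsilon=\epsilon'$, and the other 16 satisfy it with $\epsilon=-\epsilon'$. The line $Y$ inherits from $X_+N$ the relation $YJ^-=J^+Y$. For the signs $(+,+)$ we therefore have the first 20 seeds together with the states $a_1$ built on the other 16. For $(+,-)$ we have the 16 seeds together with the states $a_1$ built on the first 20. For $\epsilon=-$ the same holds with $a_{-1}$ in place of $a_1$.

The elementary superconformal boundary conditions of $\cM$ are therefore exactly the $a_n$ with $|n|\le1$.

\section{Defects in TCIM from boundary states in the doubled model}
\label{sec:tcim}

\subsection{Identifying new defects}

For $n\ge1$ and a seed $a$, let $D_{n,a}$ be the TCIM defect obtained by unfolding $Ia_n$. From \eqref{eq:II},
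\be
Z_{D_{n,a},D_{m,b}}=Z_{a_n,b_m}+Z_{Qa_n,b_m}\;.
\label{eq:ZDD}
\ee
The boundary condition $Qa_n$ is elementary, because $Q$ is invertible. On $\cH_0$ it equals
\be
\alpha\,a_n\,\alpha=g(a)\,(Y^\dagger)^n\gamma_a\;,
\label{eq:Qa}
\ee
which is the restriction of $a_{-n}$. By \eqref{eq:sep} it differs from every $b_m$ with $m\ge1$, so the second term of \eqref{eq:ZDD} has no states of weight zero. With \eqref{eq:ortho} this gives our main result,
\be
(D_{n,a},D_{m,b})=
\begin{cases}
1&\text{if }n=m\text{ and }a=b\;,\\
0&\text{otherwise}\;.
\end{cases}
\ee
\emph{For every $n\ge1$, the $D_{n,a}$ are 36 elementary conformal defects of the TCIM, and no two defects in the tower coincide.}

Their $g$ and $T$ values follow from \eqref{eq:T} and \eqref{eq:gl}, and are those stated in \eqref{eq:main}. We list the first few in table \ref{tab:T}. All have $0<T<1$, and $T\to1/2$ as $n\to\infty$. The full defect operators are determined by \eqref{eq:YNS} and appendix \ref{app:R}.

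\begin{table}[htb]
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
n&g/g(Ia)&T\text{ (12 topological seeds)}&T\text{ (24 factorising seeds)}\\ \hline
1&1.932&\frac{\sqrt3-1}2\approx0.366&\frac{3-\sqrt3}2\approx0.634\\
2&3.732&4-2\sqrt3\approx0.536&2\sqrt3-3\approx0.464\\
3&7.210&\frac{15\sqrt3-25}2\approx0.490&\frac{27-15\sqrt3}2\approx0.510
\end{array}
\]
\caption{The first three levels of the tower. The values of $g(Ia)$ are in table \ref{tab:seeds}.}
\label{tab:T}
\end{table}

Let us call a TCIM defect $D$ superconformal if each elementary summand of $I^\dagger D$ satisfies \eqref{eq:susy} for some choice of signs. Since $D$ is a summand of $II^\dagger D$, and $Q$ reverses both signs while $IQ=I$, every elementary superconformal defect occurs in $Ib$ for an elementary solution $b$ of \eqref{eq:susy} with $\epsilon=+$. By section \ref{sec:susy}, $b$ is a seed or one of the $a_1$. Conversely, all of these give superconformal defects.

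\emph{There are thus exactly 78 elementary superconformal defects: 6 topological, 36 factorising, and the 36 defects $D_{1,a}$.} The defects with $n\ge2$ are not superconformal, so they lie outside the class considered in \cite{GY,MW}.

\subsection{The spectrum of defect fields}
\label{sec:spec}

We first show that the weights in $Z_{b,Y^2a}$ are dense modulo 1 whenever $a$ and $b$ are seeds with $\gamma_a=\gamma_b$. The argument is a variant of the spin selection rules of \cite{CLSWY}.

The operator $ab^\dagger$ commutes with $\cA$. Cardy's condition for the pair says that it acts on $\cH_\mu$ as $\sum_\nu n_\nu S_{\nu\mu}$, for non-negative integers $n_\nu$ which are not all zero. Hence $ab^\dagger=\Lambda\,C_0C_0^\dagger$, where $\Lambda$ is a sum of the lines (v) for $\cA$ itself. These lines commute with $Y$ and map seeds to sums of seeds. We then have
\be
Z_{b,Y^2a}=Z_{C_0,KC_0}\;,\qquad K=\Lambda Y^2\;.
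\ee
By \eqref{eq:HX}, this is the character of the multiplicity space of the right-moving vacuum representation in $\cH_K$. Let $h_j$ be its weights, and define
\be
F_k(t)=\sum_je^{2\pi ikh_j}\,e^{-2\pi t(h_j-c/24)}\;.
\ee
For $k=0$, equation \eqref{eq:trace} gives $F_0(t)\sim S_{00}\,d(K)\,e^{\pi c/(12t)}$ as $t\to0$.

For $k\ge1$, insert $e^{2\pi ik(L_0-\bar L_0)}$ into the trace over $\cH_K$. The line now winds $k$ times around the spatial cycle of the torus. Cutting along the other cycle gives
\be
\Tr_{\cH_K}\big(e^{2\pi ik(L_0-\bar L_0)}\,q^{L_0-c/24}\,\bar q^{\bar L_0-c/24}\big)
=\Tr_{\cH_{K^k}}\big(R\;\tilde q^{L_0-c/24}\,\bar{\tilde q}^{\bar L_0-c/24}\big)\;,
\label{eq:twist}
\ee
where $R$ is the unitary operator that permutes the $k$ strands cyclically. (With the opposite orientation convention $K^k$ is replaced by its adjoint, which makes no difference.) Both sides are analytic in the left and right moduli separately, so these can be varied independently.

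By \eqref{eq:ortho}, $(C_\nu,K^kC_0)=0$ for all $\nu$. Equation \eqref{eq:HX} then shows that $L_0$ is strictly positive on $\cH_{K^k}$. As $t\to0$ at fixed $\bar q$, the right-hand side of \eqref{eq:twist} is therefore $o(e^{\pi c/(12t)})$. The left-hand side is a combination of the 16 characters $\chi_\nu(\bar q)$, in which $\chi_0$ has the coefficient $F_k(t)$. Since $\chi_0$ is linearly independent of the others, this coefficient can be extracted using finitely many values of $\bar q$. Hence
\be
\lim_{t\to0}\frac{F_k(t)}{F_0(t)}=0\qquad\text{for all }k\ge1\;.
\ee
By Weyl's criterion, the thermal distribution of the $h_j$ modulo 1 tends to the uniform distribution. In particular the $h_j$ are dense modulo 1.

It remains to find such a term in the self-overlap \eqref{eq:ZDD} of $D_{n,a}$. For $n\ge2$, equation \eqref{eq:YY} gives
\be
Z_{a_n,a_n}=Z_{a,a}+\sum_{k=0}^{n-1}Z_{a_k,X_-a_k}\;,
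\ee
in which every term has non-negative coefficients. By \eqref{eq:cyc} and \eqref{eq:WY}, the term with $k=1$ is
\be
\tfrac12Z_{a,W_3^-a}=Z_{a,X_+a}+Z_{a,\psi Y^2a}+Z_{a,Y^2a}\;,
\ee
and the last summand is of the required form.

For $n=1$ we use the second term of \eqref{eq:ZDD}. The boundary condition $Qa_1$ is elementary and superconformal. By section \ref{sec:susy}, together with \eqref{eq:sep} and \eqref{eq:Qa}, it equals $b_{-1}$ for a seed $b$ with $\gamma_b=\gamma_a$. Thus $Z_{Qa_1,a_1}=Z_{b,Y^2a}$.

We conclude that \emph{the scaling dimensions of the fields on $D_{n,a}$ are dense modulo 1, for every $n\ge1$ and every seed $a$.} The representations of a rational chiral algebra have weights in finitely many classes modulo 1. No $D_{n,a}$ can therefore preserve a rational chiral algebra of the folded TCIM which contains the total stress tensor. This holds even for $n=1$: the boundary condition $a_1$ is rational in $\cM$, but the algebra $\cU_+$ that it preserves is not local in the folded TCIM.

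\subsection{Comparisons with earlier results}

The two values of $T$ found in \cite{GY,MW} are those of the level $n=1$. The ten $g$ values of the new TCIM defects in \cite{MW} are exactly twice the ten values $\delta\,g(Ia)$ obtained from table \ref{tab:seeds}.

Consider their simplest defect, $\mathcal D^+$, which has $g\approx2.031$. It comes from the state with Dynkin labels $(1,3)$, which we read with the map $\rho'$ assigned to it in their tables. The coefficients of this state are those of their $(1,1)$ state multiplied by the eigenvalues \eqref{eq:xs}. Their $(1,1)$ state is factorising, and its image in the TCIM is
\be
(B_0+B_{3/2})\otimes B_{7/16}=Ia\;,\qquad a=I^\dagger(B_0\otimes B_{7/16})\;.
\ee
So $\mathcal D^+=IX_+a=IY(Na)$. The seed $a$ has no Ramond component, so $\psi a=a$ and $(Na,Na)=2$. Hence $Na=b+b'$ for two different seeds, and
\be
\mathcal D^+=D_{1,b}+D_{1,b'}\;,\qquad g(D_{1,b})=g(D_{1,b'})=\delta\,g_0\approx1.016\;.
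\ee
This confirms the expectation in \cite{MW} that $\mathcal D^+$ is a sum of two defects.

These summands have the same $g$ and $T$ as the states $\ket{(1,3)}_{A_\pm}$ of \cite{GY}. However, the states of \cite{GY} were selected by requiring that their overlaps be finite sums of $c=7/5$ characters. Section \ref{sec:spec} shows that no elementary superconformal defect of the TCIM with $0<T<1$ has a self-overlap of this form. This explains why the two earlier constructions could not be matched.

\section{Conclusions}

We have constructed infinitely many elementary conformal defects in the tri-critical Ising model, with exact $g$ values and infinitely many different transmission coefficients. Each of the lines $N$ and $X_+$ preserves a rational algebra, but they preserve different ones, and their alternating products never close. The construction needs no spin-one current, and the defects that it produces are not rational.

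We have not shown that the tower, together with the topological and factorising defects, exhausts the elementary conformal defects of the model. Our classification covers only the superconformal ones. Nor do we have the spectra of defect fields in closed form. Their low-lying parts would decide which of the $D_{n,a}$ are stable and which flows connect them.

It would also be worthwhile to look for the same mechanism in other folded models. The natural candidates are those with a rational subalgebra that is not preserved by the automorphisms of the chiral algebra.

\appendix

\section{The primary states of weight four}
\label{app:four}

For a super Virasoro algebra of central charge $c$, with
\be
\{G_r,G_s\}=2L_{r+s}+\tfrac c3\big(r^2-\tfrac14\big)\delta_{r+s,0}\;,\qquad
[L_m,G_r]=\big(\tfrac m2-r\big)G_{m+r}\;,
\ee
the state $v=G_{-5/2}G_{-3/2}\ket0$ satisfies
\be
\langle v|v\rangle=\tfrac{2c}3(2c+3)\;,\qquad L_4v=3c\ket0\;,\qquad L_2^2v=\tfrac{7c}2\ket0\;.
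\ee
The Gram matrix of $L_{-4}\ket0$ and $L_{-2}^2\ket0$ is
\be
\begin{pmatrix}5c&3c\\3c&\frac12c(c+8)\end{pmatrix}\;.
\ee
The component $w$ of $v$ orthogonal to these two states is primary, and
\be
\langle w|w\rangle=\frac{2c(2c+3)}3-\frac{c(18c+137)}{2(5c+22)}=\frac{c(10c-7)(4c+21)}{6(5c+22)}\;.
\ee
At $c=7/5$ this equals $6517/4350$.

Let $w_\pm$ be the states obtained in this way from $G^\pm$. The Virasoro descendants subtracted are the same in the two cases, so
\be
\tfrac12(w_+-w_-)=\big(G^1_{-5/2}G^2_{-3/2}+G^2_{-5/2}G^1_{-3/2}\big)\ket0\;.
\ee
The two terms are orthogonal, and each has squared norm $\frac75\cdot\frac7{15}=\frac{49}{75}$. Therefore
\be
\langle w_+|w_-\rangle=\frac{6517}{4350}-2\cdot\frac{98}{75}=-\frac{4851}{4350}\;.
\ee
Since $4851=49\cdot99$ and $6517=49\cdot133$, this gives \eqref{eq:angle}.

\section{The line $Y$ in the Ramond sector}
\label{app:R}

Let $v$ be an NS state with $Pv=v$. By (iii), a bulk field with left-moving part $v$ passes through $X_+$ unchanged, and then through $N$ with the sign $(-1)^{F_2}$. The summand $Y$ inherits this property. Since $Y$ is chiral, we may drop the right-moving factor, and obtain a relation for chiral vertex operators,
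\be
V(v,z)\,Y=Y\,V\big((-1)^{F_2}v,z\big)\;.
\label{eq:ward}
\ee

Each Ramond representation $\cH_\mu$ is irreducible under the subalgebra $P\cA$, the even part of the algebra $SW(10)$ of \cite{MW}. Indeed, by table \ref{tab:branch} it is either irreducible under $\cU_+$, or the sum of $(r,4)$ and $(r,8)$, which are exchanged by the current $(1,11)$. Equation \eqref{eq:ward} thus determines $Y$ on $\cH_\mu$ once its eigenvalue on the ground state is known.

For a single copy, let $R_p$ be the ungraded Ramond representation on whose ground state $G_0=p/\sqrt{120}$. Then $p=\pm7$ for $h=7/16$ and $p=\pm1$ for $h=3/80$. Let $\phi:R_p\to R_{p'}$ be a vertex operator of weight $1/10$ which anticommutes with $G(w)$. The behaviour at $w=0$, $1$ and $\infty$ fixes
\be
\bra{p'}G(w)\phi(1)\ket p=\frac{p'w+p}{\sqrt{120}\;w^{3/2}(w-1)}\,\bra{p'}\phi(1)\ket p\;.
\ee
Expanding around $w=1$ and imposing the null vector $(G_{-3/2}-\frac53L_{-1}G_{-1/2})\phi=0$ gives
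\be
(p'-p)\big((p+p')^2-36\big)=0\;.
\ee
We may therefore take $p\in\{7,-1\}$. The couplings allowed by the TCIM fusion rules are then $7\leftrightarrow-1$ and $-1\leftrightarrow-1$.

For two copies we use the space $R_{p_1}\otimes R_{p_2}\otimes\mathbb C^2$, with
\be
G^1=G\otimes1\otimes\sigma_1\;,\qquad G^2=1\otimes G\otimes\sigma_2\;,
\ee
where the $\sigma_i$ are the Pauli matrices. The two conjugate representations of $\cA$ are the eigenspaces of $\sigma_3$. We now write $p=p_1+ip_2$. On the ground states,
\be
\sqrt{120}\,G^+_0=\begin{pmatrix}0&\bar p\\p&0\end{pmatrix},\qquad
\sqrt{120}\,G^-_0=\begin{pmatrix}0&p\\\bar p&0\end{pmatrix},\qquad
Y=\begin{pmatrix}\bar y_p&0\\0&y_p\end{pmatrix},
\ee
where the form of $Y$ follows from CPT invariance, and $|y_p|=1$ by \eqref{eq:YY}.

We apply \eqref{eq:ward} to two states. The choice $v=G^+_{-3/2}\ket0$ gives $G^+_0Y=YG^-_0$, that is
\be
y_p^2=p/\bar p\;.
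\label{eq:y1}
\ee
The second choice is $v=G^-_{-1/2}\ket{\frac1{10},\frac1{10}}$, which is the highest weight state $(3,1)$ for $G^+$. It satisfies $(-1)^{F_2}v=-G^+_{-1/2}\ket{\frac1{10},\frac1{10}}$. The vertex operator of $\ket{\frac1{10},\frac1{10}}$ is $\Phi=\phi\otimes\phi\otimes\sigma_3$, so \eqref{eq:ward} reads $[G^-_0,\Phi]\,Y=-Y\,[G^+_0,\Phi]$. Between ground states which $\Phi$ connects, this becomes
\be
y_p\,y_{p'}=-\frac{\bar p+\bar p'}{p+p'}\;.
\label{eq:y2}
\ee

Every $p$ is connected to $p'=-1-i$, so \eqref{eq:y2} fixes all four eigenvalues up to a common sign. This sign is the choice between $Y$ and $\psi Y$. The result is
\be
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|cccc}
(h^1,h^2)&(\frac7{16},\frac7{16})&(\frac7{16},\frac3{80})&(\frac3{80},\frac7{16})&(\frac3{80},\frac3{80})\\ \hline
p&7+7i&7-i&-1+7i&-1-i\\
y_p&\frac{1+i}{\sqrt2}&\frac{-7+i}{\sqrt{50}}&\frac{1-7i}{\sqrt{50}}&\frac{1+i}{\sqrt2}
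\end{array}
\ee
Five equations have not been used: the four in \eqref{eq:y1}, and \eqref{eq:y2} for the pair $7-i$ and $-1+7i$. All five are satisfied, which is a consistency test of the construction of $Y$.

\end{document}
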